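\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{A short proof of well-posedness for hyperviscous stochastic
Navier--Stokes equations with white noise invariant measure}
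\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gubinelli and Turra that the martingale
problem for the two-dimensional hyperviscous stochastic Navier--Stokes equation
is well posed, on the torus and on the plane, when the initial law has an $L^2$
density with respect to white noise. The proof needs neither a domain for the
generator nor a solution of the backward Kolmogorov equation.
\end{abstract}

\section{Introduction}

Let $\X$ be the torus $\T^2$ or the plane $\R^2$, let $A=-\Delta$, and fix
$\theta>1$. We study the equation
\begin{equation}\label{eq:ns}
  \partial_t u=-A^\theta u-u\cdot\nabla u-\nabla p+\sqrt2\,A^{\theta/2}\xi,
  \qquad \operatorname{div}u=0,
\end{equation}
on $\R_+\times\X$, where $\xi$ is a vector-valued space-time white noise. It
formally preserves the \emph{energy measure} $\mu$, the law of divergence-free
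white noise. Building on the energy solutions of Gon\c{c}alves and
Jara~\cite{GoJ}, Gubinelli and Jara~\cite{GJ} constructed stationary solutions on
the torus. Gubinelli and Turra~\cite[Theorem~2 and Section~7]{GT} then
formulated~\eqref{eq:ns} as a martingale problem. Their main theorem says that,
for every initial law $\eta\,\dd\mu$ with $\eta\in L^2(\mu)$, this problem has a
unique solution, which is a Markov process with invariant measure~$\mu$. We
reprove it as Theorem~\ref{thm:main} below, with the same notion of solution, for
all $\theta>1$ and on both spaces.

The difficulty is that the generator $\cL$ maps cylinder functions to
distributions. Following Gubinelli and Perkowski~\cite{GP}, the proof
in~\cite{GT} builds a domain of controlled functions for $\cL$ and solves the
backward Kolmogorov equation in it. The simplest later approach known to us is due
to Gr\"afner and Perkowski; see~\cite{Per} and the paper of Gr\"afner, Perkowski
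and Popat~\cite{GPP}, which is the closest to ours. It does without controlled
functions and also covers some critical equations. It has three steps: construct
the resolvent and the semigroup analytically, extend the martingale problem from
cylinder functions to the resulting domain, and conclude by duality. Jin and
Perkowski~\cite{JP} apply this theory to Navier--Stokes equations in higher
dimension, and related arguments appear in~\cite{GrP,GG}.

We replace these three steps by a direct comparison of two solutions. The
definition of a solution bounds $\E|\int_0^t\varphi(u_s)\dd s|$ by a negative
Sobolev norm $\|\varphi\|_{-1}$ on Wiener space. By the Riesz theorem, the
Laplace transform $\rho$ of the difference of two laws therefore lies in the dual
space $\cH^1$. The martingale property says that
$\langle\rho,(\lambda-\cL)\varphi\rangle=0$. Taking for $\varphi$ the chaos
expansion of $\rho$ up to order $n$ gives
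\[
  \frac{\lambda}{n}\,\|\rho_0+\dots+\rho_n\|^2
  \lesssim\|\rho_n\|_1\|\rho_{n+1}\|_1 .
\]
The right-hand side is summable and $1/n$ is not, so $\rho=0$. The only estimate
on the drift that enters comes from the embedding $H^\theta\subset L^\infty$.

Several ingredients are borrowed. The truncation just described is the argument
of Horv\'ath, T\'oth and Vet\H{o}~\cite[proof of Proposition~1]{HTV}, a form of
Carleman's criterion for Jacobi matrices. They used it to simplify the central
limit theorem under the graded sector condition of~\cite{SVY}. Our point is that
it applies directly to the law of an arbitrary solution. The description of the
drift by Gaussian integration by parts is taken from~\cite{GPP}. Existence follows
the scheme of~\cite{GJ,GP,GT}, except that we project on an arbitrary basis, which
treats the plane without passing through large tori.

The uniqueness argument above covers the torus for all $\theta>1$ and the plane
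for $\theta\le2$. On the plane with $\theta>2$, low frequencies make the drift
grow too fast in~$n$. This also affects the estimates of~\cite{GT}, see
Remark~\ref{rem:plane}. In that range the equation is regular enough for a
pathwise argument, which we give separately.

\paragraph*{Plan of the paper}
Section~\ref{s:galerkin} introduces the generator and its finite-dimensional
approximations. Section~\ref{s:mart} defines solutions and constructs one.
The main theorem is proved in Section~\ref{s:uniq}, and Section~\ref{s:kolm}
recovers the backward equation from it. The estimate on the drift is proved in
Section~\ref{s:bounds}. Section~\ref{s:plane} is needed only for the plane with
$\theta>2$.

\paragraph*{Notation}
Let $\cS$ be the Schwartz space on $\X$, with mean zero imposed if $\X=\T^2$. Put
$\cV=\nabla^\perp\cS$, with the topology carried over from $\cS$. The relation
$u(\nabla^\perp f)=-\omega(f)$ identifies a velocity $u\in\cV'$ with its vorticity
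$\omega\in\cS'$, which is the variable used in~\cite{GT}. Let $H$ be the closure
of $\cV$ in $L^2(\X;\R^2)$; then $\cV$ is dense in $H\cap H^\theta$. Under $\mu$
the variables $\ell_f(u)=u(f)$ are centred Gaussian with variance
$\|f\|_{L^2}^2$, and they are defined $\mu$-a.s.\ for all $f\in H$. We write
$\mu(\cdot)$ for the expectation, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$
for the norm and scalar product of $\cH=L^2(\mu)$. The symbol $\lesssim$ denotes
an inequality up to a constant, with subscripts showing relevant dependencies.

\section{Galerkin approximations}\label{s:galerkin}

Let $\cC$ be the space of cylinder functions
$\varphi=\Phi(u(f_1),\dots,u(f_r))$, where $f_i\in\cV$ and $\Phi$ is smooth with
derivatives of polynomial growth. The Malliavin derivative is
$D_x\varphi=\sum_i\partial_i\Phi\,f_i(x)$, and we put
$\cE(\varphi)=2\|A^{\theta/2}D\varphi\|_{L^2}^2$.

We use some standard Gaussian analysis~\cite{Nua}. Write $\cH=\bigoplus_n\cH_n$
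for the chaos decomposition, $\varphi_n$ for the components of $\varphi$, and
$\cN$ for the operator which multiplies $\varphi_n$ by~$n$. The generator
$\cL_\theta$ of the linear part of~\eqref{eq:ns} acts on the kernel of
$\varphi_n$ as $-(A^\theta_{x_1}+\dots+A^\theta_{x_n})$. The derivative lowers
the chaos by one, and
\begin{equation}\label{eq:dirichlet}
  \mu\big(\|D\varphi\|_{L^2}^2\big)=\|\cN^{1/2}\varphi\|^2,\qquad
  \mu\big(\|A^{\theta/2}D\varphi\|_{L^2}^2\big)=\|(-\cL_\theta)^{1/2}\varphi\|^2 .
\end{equation}
Hypercontractivity reads $\|\varphi\|_{L^q(\mu)}\le\|c_q^{\cN}\varphi\|$ for
$q\ge2$, where $c_q=\sqrt{q-1}$.

Let $\cH^1$, its dual $\cH^{-1}$, and $\cD$ be the Hilbert spaces with norms
\[
  \|\varphi\|_{\pm1}=\|(1-\cL_\theta)^{\pm1/2}\varphi\|,\qquad
  \|\varphi\|_{\cD}=\|(1+\cN)^{3/2}\varphi\|_1 .
\]
Since $\cN\cC\subset\cC\subset\cH^1$, we have $\cC\subset\cD$. Fix an orthonormal
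basis $(e_i)\subset\cV$ of $H$ whose span is dense in $\cV$. Let $\cP^m$ be the
polynomials in $z_i=u(e_i)$, $i\le m$, and let $\cP=\bigcup_m\cP^m$.
Approximating kernels by sums of tensor products of the $e_i$, we see that
$\cP\cap\cH_n$ is dense in $\cH^1\cap\cH_n$. Hence $\cP$ is dense in all the
spaces above, also with any further weight in~$\cN$.

The nonlinearity is given by $b(f,g,h)=\int_\X(f\otimes g):\nabla h
=\int_\X g\cdot(f\cdot\nabla)h$, which is antisymmetric in $(g,h)$ when
$\operatorname{div}f=0$. For $K\ge1$ let $\Pi_K$ be the Fourier multiplier with
symbol $\chi(|\cdot|/K)$. Here $0\le\chi\le1$, $\chi=1$ on $[0,1]$, $\chi=0$ on
$[2,\infty)$, and $\chi$ is smooth if $\X=\R^2$. In~\cite{GT} the drift part of
the generator is defined as the limit in $\cH^{-1}$ of
\[
  \cG^K\varphi(u)=b(\Pi_Ku,\Pi_Ku,\Pi_KD\varphi),\qquad\varphi\in\cC .
\]
To describe this limit, set
\[
  \beta(\psi,\varphi)=\mu\Big(\int_\X D^2_{x,x}\psi:\nabla_xD_x\varphi\,\dd x\Big)
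  =\sum_{n\ge1}\beta(\psi_{n+1},\varphi_n),\qquad\psi,\varphi\in\cC,
\]
where the second equality is the orthogonality of the chaoses.

\begin{lemma}\label{lem:drift}
Let $\sigma=1/2$ on the torus and $\sigma=3/2-1/\theta$ on the plane. Then
\begin{equation}\label{eq:sector}
  |\beta(\psi_{n+1},\varphi_n)|\lesssim n^\sigma\|\psi_{n+1}\|_1\|\varphi_n\|_1,
  \qquad n\ge1 .
\end{equation}
Consequently, after extending $\beta$ by continuity, the formula
\begin{equation}\label{eq:G}
  \langle\psi,\cG\varphi\rangle=\beta(\psi,\varphi)-\beta(\varphi,\psi),
  \qquad\psi\in\cH^1,
\end{equation}
defines a bounded operator $\cG:\cD\to\cH^{-1}$. For $\varphi\in\cC$ we have
$\cG^K\varphi\to\cG\varphi$ in $\cH^{-1}$. If $f\in\cV$ and $\Pi_Kf=f$, then
$(\cG-\cG^K)\ell_f$ has only a second chaos component, and
\begin{equation}\label{eq:rate}
  \|(\cG-\cG^K)\ell_f\|_{-1}\lesssim K^{1-\theta}\|\nabla f\|_{L^2}.
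\end{equation}
\end{lemma}

We postpone the proof to Section~\ref{s:bounds} and put
$\cL=\cL_\theta+\cG:\cD\to\cH^{-1}$. The algebra behind~\eqref{eq:G} is the
Leibniz rule: whenever $b_{ijk}=-b_{ikj}$,
\begin{equation}\label{eq:leibniz}
  \sum_{i,j,k}b_{ijk}\,\partial_i\partial_j(\psi\,\partial_k\varphi)
  =\sum_{i,j,k}b_{ijk}\,(\partial_i\partial_j\psi\,\partial_k\varphi
   -\partial_i\partial_j\varphi\,\partial_k\psi).
\end{equation}

Now let $a_{ij}=\langle A^\theta e_i,e_j\rangle_{L^2}$ and
$b_{ijk}=b(e_i,e_j,e_k)$, and define on $\R^m$ the operators
\[
  S_m=\sum_{i,j\le m}a_{ij}(\partial_i-z_i)\partial_j,\qquad
  G_m=\sum_{i,j,k\le m}b_{ijk}(z_iz_j-\delta_{ij})\partial_k .
\]
Gaussian integration by parts gives
$\mu((z_iz_j-\delta_{ij})F)=\mu(\partial_i\partial_jF)$. So,
by~\eqref{eq:dirichlet} and~\eqref{eq:leibniz}, cylinder functions
$\varphi,\psi$ of $z_1,\dots,z_m$ satisfy
\begin{equation}\label{eq:consistent}
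  \langle\psi,S_m\varphi\rangle=\langle\psi,\cL_\theta\varphi\rangle,\qquad
  \langle\psi,G_m\varphi\rangle=\langle\psi,\cG\varphi\rangle .
\end{equation}
In particular the elliptic operators $S_m\pm G_m$ are formally adjoint for the
standard Gaussian measure. Their diffusions do not explode, because
$\sum b_{ijk}z_iz_jz_k=0$ gives $(S_m\pm G_m)|z|^2\le C_m(1+|z|^2)$. Their
semigroups are adjoint: this is classical for the diffusions killed on leaving a
ball, and we let the ball grow. Thus the diffusion $z(t)$ generated by $S_m+G_m$
and started from the Gaussian measure is stationary, and its time reversal has
generator $S_m-G_m$. We write $u^m_t=\sum_{i\le m}z_i(t)e_i$.

If $F\in\cH^{-1}$ has finitely many chaos components, let $F^m\in\cP^m$ be the
polynomial such that $\langle\psi,F^m\rangle=\langle\psi,F\rangle$ for all
$\psi\in\cP^m$. By~\eqref{eq:consistent},
\begin{equation}\label{eq:proj}
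  \varphi^m=\varphi\quad\text{and}\quad(\cL\varphi)^m=(S_m+G_m)\varphi,
  \qquad\varphi\in\cP^m .
\end{equation}
The next lemma is the It\^o trick of~\cite{GJ}.

\begin{lemma}\label{lem:ito}
For such $F$ and for $q\ge2$, uniformly in $m$,
\[
  \Big\|\sup_{t\le T}\Big|\int_0^tF^m(u^m_s)\dd s\Big|\Big\|_{L^q}
  \lesssim_q(T^{1/2}\vee T)\,\|c_q^{\cN}F\|_{-1}.
\]
\end{lemma}

\begin{proof}
The operator $S_m$ is non-positive and preserves the finite-dimensional spaces
$\cP^m\cap\cH_n$, so there is $\psi\in\cP^m$ with $(1-S_m)\psi=F^m$. Pairing this
equation with $c_q^{2\cN}\psi$ gives $\|c_q^{\cN}\psi\|_1\le\|c_q^{\cN}F\|_{-1}$.
Add It\^o's formulas for $\psi(u^m_t)$ and for $\psi(u^m_{T-t})$. The terms with
$G_m$ cancel and leave
\[
  \int_0^tF^m(u^m_s)\dd s=\int_0^t\psi(u^m_s)\dd s
  +\tfrac12\big(M_t+\hat M_T-\hat M_{T-t}\big),
\]
where $M$ and $\hat M$ are martingales for the forward and the reversed process,
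each with total bracket $\int_0^T\cE(\psi)(u^m_s)\dd s$. By stationarity and the
Burkholder--Davis--Gundy inequality, the norm in the statement is
$\lesssim_qT\|\psi\|_{L^q(\mu)}+T^{1/2}\|\cE(\psi)\|_{L^{q/2}(\mu)}^{1/2}$.
Finally $\|\psi\|_{L^q(\mu)}\le\|c_q^{\cN}\psi\|_1$, while Minkowski's
inequality, hypercontractivity and~\eqref{eq:dirichlet} give
\[
  \|\cE(\psi)\|_{L^{q/2}(\mu)}
  \le2\int_\X\|c_q^{\cN}A_x^{\theta/2}D_x\psi\|^2\dd x
  \le2\|c_q^{\cN}\psi\|_1^2 .\qedhere
\]
\end{proof}

\section{The cylinder martingale problem}\label{s:mart}

The following is Definition~4 of~\cite{GT}, written for the velocity.

\begin{definition}\label{def:sol}
A process $u$ with paths in $C(\R_+;\cV')$ solves the \emph{cylinder martingale
problem} if the following hold for all $\varphi\in\cC$ and $T>0$.
\begin{enumerate}[(i)]
\item $\sup_{t\le T}\E|\varphi(u_t)|\le C(T)\|\varphi\|$.
\item For all $p\ge1$, the integral $I_t(\varphi)=\int_0^t\varphi(u_s)\dd s$
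satisfies
\[
  \E\sup_{t\le T}|I_t(\varphi)|^p
  \lesssim_p(T^{p/2}\vee T^p)\,\|c_{2p}^{\cN}\varphi\|_{-1}^p .
\]
\item $M^\varphi_t=\varphi(u_t)-\varphi(u_0)-I_t(\cL\varphi)$ is a continuous
martingale with bracket $\int_0^t\cE(\varphi)(u_s)\dd s$.
\end{enumerate}
\end{definition}

Since $c_2=1$, the case $p=1$ of (ii) extends $I$ by continuity to a linear map
from $\cH^{-1}$ to continuous adapted processes, with
\begin{equation}\label{eq:energy}
  \E\sup_{t\le T}|I_t(F)|\lesssim(1+T)\|F\|_{-1},\qquad F\in\cH^{-1}.
\end{equation}
This gives the meaning of $I_t(\cL\varphi)$ in (iii). By density, (ii) remains
true on $\cH^{-1}$ whenever its right-hand side is finite.

\begin{theorem}\label{thm:exist}
There is a stationary solution with marginal $\mu$. Under its law $\PP_\mu$, the
process $M^\varphi$ is a martingale for every $\varphi\in\cD$. For every
probability density $\eta\in L^2(\mu)$, the measure $\eta(u_0)\PP_\mu$ is the law
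of a solution with initial distribution $\eta\,\dd\mu$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $f$ be in the span of the $e_i$. Then $\cL\ell_f$ has chaos
components of order at most two, and
$\|\cL\ell_f\|_{-1}\lesssim\|f\|_{H^\theta}$. For large $m$, It\^o's formula,
\eqref{eq:proj}, Lemma~\ref{lem:ito} and stationarity yield
\begin{equation}\label{eq:holder}
  \|u^m_t(f)-u^m_s(f)\|_{L^4}\lesssim|t-s|^{1/2}\|f\|_{H^\theta},
  \qquad|t-s|\le1 .
\end{equation}
By Kolmogorov's criterion, $(u^m(e_i))_i$ converges in law in
$C(\R_+;\R^{\mathbb N})$ along a subsequence. The limit $u$ is stationary,
satisfies~\eqref{eq:holder}, and has independent standard Gaussian coordinates at
each time.

To realise $u$ in $\cV'$, take a continuous scalar product $(\cdot,\cdot)$ on
$\cV$ for which the inclusion into $H^\theta$ is Hilbert--Schmidt, for instance a
weighted Sobolev product of high order. Orthonormalise $(e_i)$ for this product
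to get $(g_j)$, so that $\sum_j\|g_j\|_{H^\theta}^2<\infty$.
By~\eqref{eq:holder} and Kolmogorov's criterion, $(u_t(g_j))_j$ is a continuous
process in $\ell^2$. Hence $u_t(f)=\sum_j(f,g_j)u_t(g_j)$ extends $u$ to a
continuous process in $\cV'$ with marginal~$\mu$.

\textbf{Step 2.} For $F\in\cP$ we can pass to the limit in Lemma~\ref{lem:ito}:
\begin{equation}\label{eq:itolim}
  \Big\|\sup_{t\le T}|I_t(F)|\Big\|_{L^q(\PP_\mu)}
  \lesssim_q(T^{1/2}\vee T)\,\|c_q^{\cN}F\|_{-1},\qquad q\ge2 .
\end{equation}
By density this extends to all $F$ for which the right-hand side is finite. For
$F\in\cH$ we may approximate in $\cH$, so $I_t(F)$ remains the ordinary integral.

Let $\varphi,\zeta\in\cP$. For large $m$, the process
\[
  M^{m,\varphi}_t=\varphi(u^m_t)-\varphi(u^m_0)-\int_0^t(\cL\varphi)^m(u^m_s)\dd s
\]
is a martingale with bracket $\int_0^t\cE(\varphi)(u^m_s)\dd s$, and it is
bounded in $L^4$ uniformly in~$m$. Replace $\cL\varphi$ by $\zeta$ in
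$M^{m,\varphi}$ and in $M^\varphi$. Both become the same continuous functional of
the coordinate paths. By Lemma~\ref{lem:ito} and~\eqref{eq:itolim}, the errors are
$\lesssim_T\|\cL\varphi-\zeta\|_{-1}$ in $L^2$, uniformly on $[0,T]$ and in $m$,
and this can be made arbitrarily small. Therefore $(u^m,M^{m,\varphi})$ converges
in law to $(u,M^\varphi)$, and (iii) follows for $\varphi\in\cP$ by uniform
integrability.

The maps $\varphi\mapsto M^\varphi_t\in L^2(\PP_\mu)$ and
$\varphi\mapsto\cE(\varphi)\in L^1(\mu)$ are continuous on $\cD$. So the
martingale property and the formula for the bracket extend to $\cD\supset\cC$.

\textbf{Step 3.} Under $\eta(u_0)\PP_\mu$, properties (i) and (ii) follow from the
Cauchy--Schwarz inequality, using~\eqref{eq:itolim} with $q=2p$. Property (iii)
is preserved because the density is square integrable and depends only on~$u_0$.
\end{proof}

\section{Uniqueness in law}\label{s:uniq}

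The exponent in Lemma~\ref{lem:drift} satisfies $\sigma\le1$ unless $\X=\R^2$ and
$\theta>2$. We begin with the argument of~\cite{HTV}.

\begin{lemma}\label{lem:forward}
Assume $\sigma\le1$ and let $\lambda>0$. If $\rho\in\cH^1$ and
$\langle\rho,(\lambda-\cL)\varphi\rangle=0$ for all $\varphi\in\cC$, then
$\rho=0$.
\end{lemma}

\begin{proof}
By density the identity holds for $\varphi\in\cD$, and so for
$\varphi=\rho_{\le n}:=\rho_0+\dots+\rho_n$. In~\eqref{eq:G} all terms but one
cancel:
\[
  \langle\rho,\cG\rho_{\le n}\rangle
  =\sum_{j\le n}\beta(\rho_{j+1},\rho_j)-\sum_{j\le n-1}\beta(\rho_{j+1},\rho_j)
  =\beta(\rho_{n+1},\rho_n).
\]
Since $-\cL_\theta$ is non-negative and preserves each chaos,
\eqref{eq:sector} gives
\[
  \lambda\|\rho_{\le n}\|^2\le\langle\rho,(\lambda-\cL_\theta)\rho_{\le n}\rangle
  =\beta(\rho_{n+1},\rho_n)\lesssim n\|\rho_{n+1}\|_1\|\rho_n\|_1 .
\]
Thus $\lambda\sum_{n\ge1}n^{-1}\|\rho_{\le n}\|^2\lesssim\|\rho\|_1^2<\infty$. As
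$\|\rho_{\le n}\|\to\|\rho\|$, this forces $\rho=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\theta>1$, let $\X=\T^2$ or $\R^2$, and let $\eta\in L^2(\mu)$ be a
probability density. The cylinder martingale problem with initial distribution
$\eta\,\dd\mu$ has a solution, and its law is unique. The solution is a
homogeneous Markov process. Its transition semigroup $(T_t)_{t\ge0}$ does not
depend on $\eta$, leaves $\mu$ invariant, and is a strongly continuous contraction
semigroup on $\cH$ whose generator agrees with $\cL$ on
$\{\varphi\in\cD:\cL\varphi\in\cH\}$.
\end{theorem}

\begin{proof}
Existence is Theorem~\ref{thm:exist}.

\textbf{Step 1: uniqueness.} We assume $\sigma\le1$; the remaining case is
Proposition~\ref{prop:plane}. Let $\PP$ and $\PP'$ be the laws of two solutions.
Suppose that they give the same distribution to $(u_{t_1},\dots,u_{t_r})$, where
$0=t_1<\dots<t_r=s$. This is true for $r=1$. Let $X$ be a bounded measurable
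function of this vector, and put
\[
  d_t(F)=\E\big[X(I_{s+t}(F)-I_s(F))\big]-\E'\big[X(I_{s+t}(F)-I_s(F))\big],
  \qquad F\in\cH^{-1}.
\]
By~\eqref{eq:energy}, $d_t(F)$ is continuous in $t$ and
$|d_t(F)|\lesssim(1+s+t)\|F\|_{-1}$. Hence for each $\lambda>0$ there is
$\rho\in\cH^1$ such that
\[
  \langle\rho,F\rangle=\int_0^\infty e^{-\lambda t}d_t(F)\,\dd t,
  \qquad F\in\cH^{-1}.
\]
Let $\varphi\in\cC$. We have $\E[X\varphi(u_s)]=\E'[X\varphi(u_s)]$ by
assumption, so the martingale property gives
\begin{equation}\label{eq:diff}
  d_t(\cL\varphi)=\E[X\varphi(u_{s+t})]-\E'[X\varphi(u_{s+t})].
\end{equation}
Integrating in time we get $\int_0^td_\tau(\cL\varphi)\dd\tau=d_t(\varphi)$, and
so $\langle\rho,\cL\varphi\rangle=\lambda\langle\rho,\varphi\rangle$. By
Lemma~\ref{lem:forward}, $\rho=0$ for every $\lambda>0$. The Laplace transform is
injective, so $d_t=0$ for all~$t$. Now~\eqref{eq:diff} shows that
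$(u_{t_1},\dots,u_{t_r},u_{s+t})$ has the same distribution under $\PP$ and
$\PP'$. By induction on $r$, $\PP=\PP'$.

\textbf{Step 2: the Markov property.} Define contractions on $\cH$ by
$T_t\varphi(u_0)=\E_\mu[\varphi(u_t)\,|\,u_0]$. Let $X\ge0$ be a bounded function
of $(u_\tau)_{\tau\le s}$ with $\E_\mu X=1$, and write
$\E_\mu[X\,|\,u_s]=\eta_X(u_s)$. Under $X\PP_\mu$ the process
$(u_{s+t})_{t\ge0}$ is a solution with initial law $\eta_X\dd\mu$. Indeed, (i) and
(ii) follow from the stationarity of $\PP_\mu$, and (iii) holds because $X$
depends only on the past. By uniqueness its law is $\eta_X(u_0)\PP_\mu$, whence
\[
  \E_\mu[X\varphi(u_{s+t})]=\langle\eta_X,T_t\varphi\rangle
  =\E_\mu[X\,T_t\varphi(u_s)].
\]
So $\PP_\mu$, and with it $\eta(u_0)\PP_\mu$, is Markov with semigroup $(T_t)$.
Stationarity of $\PP_\mu$ gives the invariance of $\mu$. Continuity of the paths
gives strong continuity, first on bounded cylinder functions and then on $\cH$.
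Finally, if $\varphi\in\cD$ and $\cL\varphi\in\cH$, conditioning the martingale
$M^\varphi$ on $u_0$ yields $T_t\varphi-\varphi=\int_0^tT_s\cL\varphi\,\dd s$.
\end{proof}

\begin{remark}
In~\cite{GT} the semigroup is introduced as the one generated by the closure of
$\cL$ on a space of controlled functions. That space lies in
$\{\varphi\in\cD:\cL\varphi\in\cH\}$. No generator properly extends another, so it
is the same semigroup as ours.
\end{remark}

\section{The Kolmogorov equation}\label{s:kolm}

This section is not needed for Theorem~\ref{thm:main}. It shows that the maximal
domain used in~\cite{GPP} can be read off afterwards. For $\varphi\in\cH^1$, define
$\cL\varphi$ weakly by
$\langle\psi,\cL\varphi\rangle=\langle\varphi,(\cL_\theta-\cG)\psi\rangle$,
$\psi\in\cC$.

\begin{corollary}
If $\sigma\le1$, the generator of $(T_t)$ is $\cL$ with domain
$\{\varphi\in\cH^1:\cL\varphi\in\cH\}$. In particular
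$\partial_t\varphi=\cL\varphi$ has a unique classical solution for each initial
condition in this domain.
\end{corollary}

\begin{proof}
Let $R=\int_0^\infty e^{-t}T_t\dd t$ and $g\in\cH$. For $F\in\cC$ we have
$\langle R^*g,F\rangle=\int_0^\infty e^{-t}\E_\mu[g(u_0)I_t(F)]\dd t$.
By~\eqref{eq:itolim} with $q=2$, $R^*g\in\cH^1$ and this formula extends to
$F\in\cH^{-1}$. Then (iii) gives
$\langle R^*g,(1-\cL)\psi\rangle=\langle g,\psi\rangle$ for $\psi\in\cC$. By
Lemma~\ref{lem:forward}, no other element of $\cH^1$ solves this equation.

The reflection $J\varphi(u)=\varphi(-u)$ commutes with $S_m$ and $\cL_\theta$, and
anticommutes with $G_m$ and $\cG$. Thus $-u^m$ has the law of the time reversal of
$u^m$, and in the limit $R=JR^*J$. It follows that $Rg$ is the only
$\varphi\in\cH^1$ with $(1-\cL)\varphi=g$.
\end{proof}

\section{Estimates on the drift}\label{s:bounds}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
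Split the frequencies of a function $f$ at a level $\kappa>0$, with $\kappa\ge1$
on the torus. Since $\theta>1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sobolev}
  \|f\|_{L^\infty}^2+\|\nabla f\|_{L^2}^2
  \lesssim\kappa^2\|f\|_{L^2}^2+\kappa^{2-2\theta}\|A^{\theta/2}f\|_{L^2}^2 .
\end{equation}
The first term on the right can be dropped if $f$ has no frequencies of modulus
less than~$\kappa$.

Let $\psi\in\cC\cap\cH_{n+1}$ and $\varphi\in\cC\cap\cH_n$. Let each of
$P_1,P_2,P_3$ be one of the multipliers $1$, $\Pi_K$, $1-\Pi_K$, and put
$h=(P_1\otimes P_2)D^2\psi$. Use $|h(y,y)|\le\|h(\cdot,y)\|_{L^\infty}$, then
\eqref{eq:sobolev}, and then~\eqref{eq:dirichlet} once for each derivative. This
gives the first of the two bounds
\begin{align}
  \mu\Big(\int_\X|h(y,y)|^2\dd y\Big)
  &\lesssim n\big(\kappa^2(n+1)\|\psi\|^2+\kappa^{2-2\theta}\|\psi\|_1^2\big),
  \label{eq:trace}\\
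  \mu\big(\|\nabla P_3D\varphi\|_{L^2}^2\big)
  &\lesssim\kappa^2n\|\varphi\|^2+\kappa^{2-2\theta}\|\varphi\|_1^2,
  \label{eq:grad}
\end{align}
and the second follows directly from~\eqref{eq:sobolev} and~\eqref{eq:dirichlet}.
On the torus take $\kappa=1$ and drop the first terms, since all our fields have
mean zero. On the plane take $\kappa=n^{-1/(2\theta)}$, so that
$\kappa^2n=\kappa^{2-2\theta}=n^{1-1/\theta}$. In both cases the right-hand sides
are $\lesssim n^{\sigma+1/2}\|\psi\|_1^2$ and
$\lesssim n^{\sigma-1/2}\|\varphi\|_1^2$. With $P_1=P_2=P_3=1$, the
Cauchy--Schwarz inequality now gives~\eqref{eq:sector}. As $\sigma<3/2$, summing
over $n$ shows that $\cG:\cD\to\cH^{-1}$ is bounded.

It remains to compare $\cG$ with $\cG^K$. Write $\varphi,\psi\in\cC$ as functions
of the same variables $u(f_1),\dots,u(f_r)$. Then
$\cG^K\varphi=\sum_kQ_k\,\partial_k\varphi$ with $Q_k=b(\Pi_Ku,\Pi_Ku,\Pi_Kf_k)$.
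The quadratic functional $Q_k$ is centred, because
$\mu(\Pi_Ku(x)\otimes\Pi_Ku(x))$ does not depend on $x$ and
$\int\nabla\Pi_Kf_k=0$. Two Gaussian integrations by parts
and~\eqref{eq:leibniz} therefore give
\[
  \langle\psi,\cG^K\varphi\rangle
  =\sum_{i,j,k}b(\Pi_Kf_i,\Pi_Kf_j,\Pi_Kf_k)\,
   \mu\big(\partial_i\partial_j(\psi\,\partial_k\varphi)\big)
  =\beta^K(\psi,\varphi)-\beta^K(\varphi,\psi),
\]
where $\beta^K$ is $\beta$ with $\Pi_K$ applied to each of the three Malliavin
derivatives.

The difference $\beta-\beta^K$ is a sum of three terms, in which $(P_1,P_2,P_3)$
equals
\[
  (1-\Pi_K,1,1),\qquad(\Pi_K,1-\Pi_K,1),\qquad(\Pi_K,\Pi_K,1-\Pi_K).
\]
In each of them apply~\eqref{eq:sobolev} to the variable carrying $1-\Pi_K$, with
$\kappa=K$ and without the first term. This is allowed because the two variables
of $h$ play the same role. Estimate the other factor as before. We obtain
\eqref{eq:sector} for $\beta-\beta^K$ with an extra factor $K^{1-\theta}$, and so
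$\|(\cG-\cG^K)\varphi\|_{-1}\lesssim K^{1-\theta}\|\varphi\|_{\cD}$.

If $\varphi=\ell_f$, then $D^2\varphi=0$ and $D\varphi=f$, so only $\psi_2$
contributes. If also $\Pi_Kf=f$, the third term vanishes, and in the other two the
left-hand side of~\eqref{eq:grad} equals $\|\nabla f\|_{L^2}^2$. This
proves~\eqref{eq:rate}.
\end{proof}

\section{Strong dissipation on the plane}\label{s:plane}

\begin{remark}\label{rem:plane}
On the plane, \cite{GT} uses the estimates obtained for the torus, which grow
linearly in $n$ for the part of $\cG$ that raises the chaos. Their derivation
in~\cite[Section~6]{GT} uses
$\sum_{i\le n}|k_i|^2\lesssim1+\sum_{i\le n}|k_i|^{2\theta}$ uniformly in~$n$.
This holds on $\mathbb Z^2$, but on $\R^2$ it fails by a factor $n^{1-1/\theta}$
when all $|k_i|=n^{-1/(2\theta)}$. The same factor separates our two values of
$\sigma$. Lemma~\ref{lem:forward} can absorb it only when $\theta\le2$.
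\end{remark}

For $\theta>2$ we compare two solutions driven by the same noise, as in the
Yamada--Watanabe theorem. We cut off the nonlinearity and control the error by
(ii), as Gubinelli and Jara~\cite{GJ} do for the fractional Burgers equation.
Since $u$ is unbounded in space, we also play the growth of its moments against an
iteration, in the spirit of Yudovich~\cite{Yud}.

\begin{proposition}\label{prop:plane}
Let $\X=\R^2$ and $\theta>2$. Two solutions $u,u'$ of the cylinder martingale
problem with the same initial distribution have the same law.
\end{proposition}

\begin{proof}
Fix $T>0$; all constants may depend on it. By (i), for $t\le T$ the laws of $u_t$
and $u'_t$ have densities bounded in $L^2(\mu)$. Hence $I_t(F)$ is an ordinary
integral for $F\in\cH$, and
\begin{equation}\label{eq:gauss}
  \|u_t(f)\|_{L^q}+\|u'_t(f)\|_{L^q}\lesssim\sqrt q\,\|f\|_{L^2},
  \qquad f\in H,\quad q\ge1 .
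\end{equation}
By (iii) and L\'evy's theorem, the martingales $M^{\ell_{e_i}}$ are Brownian
motions with covariance $2a_{ij}t$, independent of $u_0$. So the joint law of
$u_0$ and these martingales is the same for both solutions. Sample this variable
once, and given it sample $u$ and $u'$ independently from their conditional laws.
Then $u_0=u_0'$, and by density the martingales $M^{\ell_f}$ of the two solutions
agree for every $f\in\cV$. We show that $w=u-u'$ vanishes. No common filtration
will be needed.

\textbf{Step 1: the basic inequality.} Let $k,l,l',K$ range over $2^{\mathbb Z}$.
Extend the notation $\Pi_k$ to all such $k$ and put $\Delta_k=\Pi_k-\Pi_{k/2}$,
which selects frequencies of modulus in $[k/2,2k]$. Each component of
$\Delta_ku(x)$ equals $u(f)$ with $f=k^2f^\circ(k(\cdot-x))$, where
$f^\circ\in\cV$ is a fixed field with spectrum in an annulus. Let
$f_\tau=e^{-\tau A^\theta}f$. When $k=1$, every derivative of the Fourier
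transform of $e^{-\tau A^\theta}f^\circ$ decays exponentially in~$\tau$. By
scaling, for some $c>0$,
\begin{equation}\label{eq:heat}
  k^{-1}\|\nabla f_\tau\|_{L^1}+k^{-2}\|\nabla f_\tau\|_{L^2}
  +k^{-2-2\theta}\|\nabla A^\theta f_\tau\|_{L^2}\lesssim e^{-c\tau k^{2\theta}} .
\end{equation}

Let $K\ge1\vee2k$. For $g\in\cV$ with $\Pi_Kg=g$, subtracting the two identities
(iii) for $\ell_g$ gives
\begin{gather*}
  w_t(g)=-\int_0^tw_s(A^\theta g)\dd s+\int_0^tB_s(g)\dd s+R_t(g),\\
  B_s(g)=b(\Pi_Kw_s,\Pi_Ku_s,g)+b(\Pi_Ku'_s,\Pi_Kw_s,g).
\end{gather*}
Here $R_t(g)$ is the difference of the values of $I_t((\cG-\cG^K)\ell_g)$ for $u$
and $u'$. By (ii) and~\eqref{eq:rate},
$\|R_t(g)\|_{L^p}\lesssim_pK^{1-\theta}\|\nabla g\|_{L^2}$. All the terms are
continuous linear functions of $g$ with values in $L^1(\PP)$, and
$\tau\mapsto f_\tau$ is smooth in $\cV$. So variation of constants applies:
\begin{equation}\label{eq:mild}
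  w_t(f)=\int_0^tB_s(f_{t-s})\dd s+R_t(f)-\int_0^tR_s(A^\theta f_{t-s})\dd s .
\end{equation}
By~\eqref{eq:heat}, the last two terms are $\lesssim_pk^2K^{1-\theta}$ in $L^p$.

For a parameter $\Lambda\ge1$ set
\[
  y_p(k)=\sup_{t\le T,\;x\in\R^2}e^{-\Lambda^{2\theta}t}
         \|\Delta_kw_t(x)\|_{L^p(\PP)},\qquad
  Z_p(K)=\sum_{l\le K}(l\vee\Lambda)\,y_p(l).
\]
Expand $B_s(f_{t-s})$ into products of $\Delta_lw_s$ with $\Delta_{l'}u_s$ or
$\Delta_{l'}u'_s$, where $l,l'\le K$. The terms with $l'>8(k\vee l)$ vanish
because of their Fourier supports. By~\eqref{eq:gauss}, $\Delta_{l'}u_s(x)$ and
$\Delta_{l'}u'_s(x)$ have $L^q$ norm $\lesssim\sqrt q\,l'$. If $1/p=1/q+1/r$, the
inequalities of Minkowski and H\"older thus give
\[
  \|B_s(f_{t-s})\|_{L^p}\lesssim\sqrt q\;k\,e^{-c(t-s)k^{2\theta}}
  e^{\Lambda^{2\theta}s}\sum_{l\le K}(k\vee l)\,y_r(l).
\]
Insert this in~\eqref{eq:mild} and use
$k\vee l\le(k\vee\Lambda)(l\vee\Lambda)/\Lambda$. We obtain
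\begin{equation}\label{eq:basic}
  y_p(k)\le C\sqrt q\,\Lambda^{-1}k\,(k\vee\Lambda)^{1-2\theta}Z_r(K)
  +C_p\,k^2K^{1-\theta},
\end{equation}
where $C$ does not depend on $p,q,r,\Lambda,k,K$.

\textbf{Step 2: regularity.} Take $\Lambda=1$ and put $\varepsilon=\theta-2>0$.
By~\eqref{eq:gauss}, $y_p(k)\lesssim_pk$. Hence the bound
\begin{equation}\label{eq:boot}
  Z_p(K)\lesssim_pK^\gamma\qquad\text{for all }p\ge1\text{ and }K\ge1
\end{equation}
holds with $\gamma=2$. Assume it for some $\gamma\in[0,2]$. For $k\ge1$,
apply~\eqref{eq:basic} with $q=r=2p$ and $2k^{3-\gamma}\le K<4k^{3-\gamma}$:
\[
  k\,y_p(k)\lesssim_pk^{\gamma-(1-\gamma)^2-2\varepsilon}
  +k^{\gamma-(3-\gamma)\varepsilon}\lesssim k^{\gamma-\varepsilon}.
\]
Summing over $k$ gives~\eqref{eq:boot} with $(\gamma-\varepsilon/2)\vee0$ in
place of~$\gamma$. After finitely many steps we reach $\gamma=0$. For general
$\Lambda\ge1$ it follows that $Z_p:=Z_p(\infty)\lesssim_p\Lambda$.

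\textbf{Step 3: iteration.} Let $K\to\infty$ in~\eqref{eq:basic}, multiply by
$k\vee\Lambda$ and sum over~$k$. Since
$\sum_kk(k\vee\Lambda)^{2-2\theta}\lesssim\Lambda^{3-2\theta}$, we get
\[
  Z_p\le C_1\sqrt q\,\Lambda^{2-2\theta}Z_r,\qquad1/p=1/q+1/r,
\]
with $C_1\ge1$ independent of $p,q,r,\Lambda$. Given an integer $n\ge1$, choose
$q=2n$ and $\Lambda^{2\theta-2}=eC_1\sqrt{2n}$. Then $n$ applications of this
inequality lead from the exponent $1$ to the exponent $2$, and give
$Z_1\le e^{-n}Z_2\lesssim\Lambda e^{-n}$. Therefore
\[
  \E|\Delta_kw_t(x)|\lesssim\exp(T\Lambda^{2\theta}-n),\qquad t\le T .
\]
Now $\Lambda^{2\theta}$ is a constant times $n^{\theta/(2\theta-2)}$, and
$\theta/(2\theta-2)<1$ because $\theta>2$. Letting $n\to\infty$ we find
$\Delta_kw_t=0$ a.s.\ for every~$k$. By~\eqref{eq:gauss},
$w_t(g)=\sum_kw_t(\Delta_kg)=0$ a.s.\ for every $g\in\cV$. The paths are
continuous and $T$ was arbitrary, so $u=u'$ almost surely.
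\end{proof}

\end{document}
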